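\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Dk}{\mathcal D}
\newcommand{\En}{\mathcal E}
\newcommand{\An}{\mathcal A}
\newcommand{\pf}{\noindent\emph{Proof.}\ }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}
\title{Vortex Synchronization in Bose-Einstein Condensates:
Existence, Stability and Bounds on the Locking Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a rotating mixture of two mutually attracting condensates with unequal
masses, the vortices can bind in pairs and force the superfluids to rotate at
different rates. The evidence for this state has been a force-balance estimate
and simulations. We prove that it exists as a nonlinearly stable solution of the
full Gross-Pitaevskii equations, for every mass ratio, every attraction below
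collapse, and arbitrarily many vortices. The proof assumes a density ratio that
makes the healing lengths nearly equal, and traps that give both species the
same profile. The state is protected by an energy barrier independent of the
system size, but in a large cloud it is only metastable. Upper and lower bounds
fix its maximal radius up to a constant factor. For arbitrary densities and
smooth traps we obtain an explicit ceiling on the locking radius of a large
cloud, which the force-balance formula violates at strong attraction. We also
show that in a large cloud a synchronized disk cannot border directly on a ring
that rotates with the drive, contrary to the original picture.
\end{abstract}
\maketitle

\section{Introduction}

A superfluid imitates rigid rotation by filling itself with quantized vortices.
For atoms of mass $m$ rotating at the rate $\Omega$, their density is given by
the Feynman relation $m\Omega/\pi\hbar$ \cite{feynman}. In a mixture with masses
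$m_1>m_2$ the two vortex densities therefore tend to differ. If the species
attract, however, so do their vortex cores. When every vortex has a partner the
densities are equal, and the rotation rates of the superfluids must obey
\begin{equation}
m_1\Omega_1=m_2\Omega_2 .
\label{sync}
\end{equation}

This synchronized state was proposed by Barnett, Refael, Porter and B\"uchler
\cite{b08}; see also the review \cite{cooper}. From a Gaussian ansatz for the
cores they estimated a locking radius, beyond which the Magnus force breaks the
pairs. They argued that outside this radius, after a short healing region, both
species rotate with the drive. Barnett, Chen and Refael \cite{b09} then found
locked disks in imaginary-time simulations of the Gross-Pitaevskii (GP)
equations for mass ratios up to $1.6$. Later studies of mass-imbalanced vortex
lattices are also numerical \cite{kuop,unequal,schubert}.

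The closest rigorous result is that of Alama, Bronsard and Mironescu \cite{abm}.
They showed that the two cores of a single energy-minimizing compound vortex
coincide in a symmetric attractive mixture without rotation. For the
one-component Ginzburg-Landau functional, local minimizers with a diverging
number of vortices were constructed in \cite{cs,cj}. To our knowledge it has not
been proved that many pairs can survive the counterflow required by
Eq.~(\ref{sync}). We give such a proof here, with no ansatz for the cores or the
lattice. We also prove two restrictions on synchronized states that the force
balance misses.

Section~\ref{background} fixes the model and recalls the earlier estimate.
Section~\ref{methods} develops a variational method based on the relative phase
of the condensates. The two theorems are stated and proved in
Sec.~\ref{results}, and Sec.~\ref{concl} discusses their scope. The Appendix
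constructs two trial functions.

\section{Background}
\label{background}

\subsection{Two-component Gross-Pitaevskii energy}

Let $\Omega>0$ be the drive frequency and
${\bf\Pi}_\alpha=-i\hbar\nabla-m_\alpha{\bf\Omega}\times{\bf r}$. The stationary
two-dimensional GP equations in the rotating frame describe the critical points
of $\int\mathcal L\,d^2r$, where
\begin{equation}
\mathcal L=\sum_\alpha\left(\frac{|{\bf\Pi}_\alpha\psi_\alpha|^2}{2m_\alpha}
+V^{\rm eff}_\alpha|\psi_\alpha|^2\right)
+\frac12\sum_{\alpha,\alpha'}g_{\alpha\alpha'}|\psi_\alpha|^2|\psi_{\alpha'}|^2,
\qquad
V^{\rm eff}_\alpha=V_\alpha-\mu_\alpha-\tfrac12m_\alpha\Omega^2r^2 .
\label{GP}
\end{equation}
We assume $g_{11},g_{22}>0$ and $-\sqrt{g_{11}g_{22}}<g_{12}<0$.

For the existence proof, choose densities $n_\alpha$ with
$\mu_\alpha=\sum_{\alpha'}g_{\alpha\alpha'}n_{\alpha'}>0$. Define
\begin{equation}
K=\sum_\alpha\frac{n_\alpha}{m_\alpha},\quad
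k_\alpha=\frac{n_\alpha}{m_\alpha K},\quad
\xi^2=\frac{\hbar^2K}{2(n_1\mu_1+n_2\mu_2)},\quad
p_\alpha=\frac{2m_\alpha\mu_\alpha\xi^2}{\hbar^2},\quad
\lambda=\frac{|g_{12}|n_1n_2}{n_1\mu_1+n_2\mu_2}.
\end{equation}
Then $k_1+k_2=1$, and $p_1=p_2=1$ exactly when the healing lengths
$\hbar/\sqrt{2m_\alpha\mu_\alpha}$ agree. We also put
\begin{equation}
\kappa=\tfrac12k_1k_2,\qquad \bar m=k_1m_1+k_2m_2,\qquad
\Omega_\alpha=\frac{\bar m}{m_\alpha}\Omega,\qquad
r_*=\frac{\hbar}{(m_1-m_2)\Omega\xi}.
\end{equation}
The rates $\Omega_\alpha$ are those predicted in \cite{b08}.

In the coordinate $x={\bf r}/\xi$ the mixture occupies the disk
$\Dk=\{|x|<R\}$, with free (Neumann) boundary conditions. Let
$\nu(x)=\nu_0(x/R)$ be a smooth radial profile with
$0<\nu_{\min}\le\nu\le1$ and zero slope at the wall. Examples are a constant,
or a Thomas-Fermi parabola leveled off near the wall. As in \cite{b09}, the traps
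are adjusted to give the species a common profile:
\begin{equation}
V_\alpha=\tfrac12m_\alpha\left[\Omega^2-(\Omega-\Omega_\alpha)^2\right]r^2
+\mu_\alpha(1-\nu)
+\frac{\hbar^2}{2m_\alpha}\frac{\nabla_{\bf r}^2\sqrt\nu}{\sqrt\nu}.
\label{trap}
\end{equation}

Following \cite{lm}, write $\psi_\alpha=\sqrt{n_\alpha\nu}\,u_\alpha$, and let
$\rho_\alpha=|u_\alpha|^2$. \emph{Integrals and $L^2$ norms over subsets of
$\Dk$ are taken with the measure $\nu\,d^2x$.} With $x^\perp=(-x_2,x_1)$, set
\begin{equation}
A=\tfrac12Bx^\perp,\quad B=\frac{2\bar m\Omega\xi^2}{\hbar},\qquad
a=\frac{\beta x^\perp}{R},\quad \beta=\frac{R\xi}{r_*},\qquad
a_1=k_2a,\quad a_2=-k_1a .
\end{equation}
Let $D=\nabla-iA$, $D_\alpha=D-ia_\alpha$, $j(v)={\rm Im}(\bar vDv)$ and
$j_\alpha=j(u_\alpha)$. In units of $\hbar^2K$, and up to a constant, the energy
becomes
\begin{align}
E&=\int\Big[\sum_\alpha\frac{k_\alpha}2\big(|D_\alpha u_\alpha|^2
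-|a_\alpha|^2\rho_\alpha\big)+\nu W\Big]\label{E1}\\
&=\int\Big[\sum_\alpha\frac{k_\alpha}2|Du_\alpha|^2+\nu W
-2\kappa\,a\cdot(j_1-j_2)\Big],\label{E2}\\
W&=\frac14\sum_\alpha k_\alpha p_\alpha(1-\rho_\alpha)^2
+\frac\lambda4(\rho_1-\rho_2)^2 .
\end{align}
This splitting of the interaction was used for symmetric mixtures in \cite{abm}.

\subsection{Vortex binding and the locking radius}

The term in $\lambda$ binds the vortices, and the last term of Eq.~(\ref{E2})
pulls them apart. Balancing the two for Gaussian cores gives the estimate of
\cite{b09},
\begin{equation}
r_c=0.7638\,\frac{|g_{12}|}{\hbar\Omega}\,
\frac{m_1n_2+m_2n_1}{m_1-m_2}\,
\frac{\xi_1^2\xi_2^2}{(\xi_1^2+\xi_2^2)^{3/2}},
\label{rc}
\end{equation}
where $\xi_\alpha^2=\hbar^2/(2m_\alpha g_{\alpha\alpha}n_\alpha)$ \cite{b08}.
This is $r_*$ times a function of $k_\alpha$, $p_\alpha$ and $\lambda$.

We shall construct a synchronized state under the hypotheses
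\begin{equation}
\beta\le c,\qquad |p_\alpha-1|\le c,\qquad R\ge1/c,\qquad B\le R^{-3/4},
\label{H}
\end{equation}
where $c>0$ is a small constant independent of $R$. The first allows the radius
of the cloud to be a fixed fraction of $r_*$. The second holds, for any masses
and couplings, on an interval of density ratios around
\begin{equation}
\frac{n_1}{n_2}=\frac{m_2g_{22}+m_1|g_{12}|}{m_1g_{11}+m_2|g_{12}|}.
\label{match}
\end{equation}
Since $B=2\beta\bar m/[(m_1-m_2)R]$, the last two hold in every sufficiently
large cloud.

Besides standard elliptic estimates, we use one known theorem, due to Shafrir,
Sandier and Mironescu \cite{shafrir,sandier,mironescu}. \emph{Suppose that no
compactly supported perturbation of $U:\mathbb R^2\to\mathbb C$ lowers the energy
with density $\frac12|\nabla U|^2+\frac14\nu_\infty(1-|U|^2)^2$, where
$\nu_\infty>0$ is constant. Then $U$ is a constant of modulus one or a unit
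vortex.} A unit vortex is, up to a translation and a constant phase,
$F(|x|)e^{\pm i\arg x}$, where the unique profile $F$ increases from $0$ to $1$
and $F'(0)>0$.

\section{Variational methods}
\label{methods}

Minimizing $E$ does not work, because the ground state is not the state we want.
We instead minimize over configurations whose relative phase extends across the
cores to a single-valued function, and we penalize large gradients of that
function. We then show that the minimizer feels neither restriction.

Throughout, (\ref{H}) holds and $(k_1,\lambda)$ lies in a fixed compact subset
of $(0,1)\times(0,\infty)$. Constants $C$ depend only on that set, on $\nu_0$,
and on a number $t\in(0,\frac14]$ that is fixed in Lemma~\ref{growth}. The
constant $c$ is chosen last.

\subsection{The relative phase}

Let $q=\min(\rho_1,\rho_2)$. A triple $(u_1,u_2,\phi)$ in $H^1(\Dk)$, with $\phi$
real, is \emph{admissible} if $|u_\alpha|\le3$ and
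\begin{equation}
u_1\bar u_2=|u_1u_2|\,e^{i\phi}\quad\hbox{almost everywhere on }\{q>t\}.
\label{adm}
\end{equation}
We abbreviate $[z_1,z_2;\phi]=(e^{ik_2\phi}z_1,e^{-ik_1\phi}z_2,\phi)$. In these
variables Eq.~(\ref{adm}) says that $z_1$ and $z_2$ have the same phase where
$q>t$. With $\eta=\nu_{\min}t^2$, define
\begin{gather}
P=\kappa(1-q)_+\big(|\nabla\phi|-\eta\big)_+^2,\qquad
f(v)=\tfrac12|Dv|^2+\tfrac14\nu(1-|v|^2)^2,\\
e=k_1f(u_1)+k_2f(u_2)+\tfrac14\lambda\nu(\rho_1-\rho_2)^2+P,\qquad
Y=j_1-j_2-\nabla\phi .
\end{gather}

\begin{lemma}\label{point}
Every admissible triple satisfies
\begin{equation}
(1-2t)\kappa|\nabla\phi|^2\le e,\qquad |Y|\le C\min(e,\sqrt e).
\label{pt}
\end{equation}
For a triple $[s,s;\phi]$ with $|s|\le1$ one has
$e\le f(s)+\kappa|\nabla\phi|^2$.
\end{lemma}

\pf On $\{q>t\}$ we have $\nabla\phi=j_1/\rho_1-j_2/\rho_2$. There the kinetic
part of $e$ is at least
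$\sum_\alpha k_\alpha|j_\alpha|^2/2\rho_\alpha\ge q\kappa|\nabla\phi|^2$. This
gives the first bound where $q\ge1-t$.

Where $q<1-t$, the potential part of $e$ is at least
$\nu_{\min}\kappa t^2/2\ge\kappa\eta^2/t$. Since
$(y-\eta)_+^2\ge(1-t)y^2-\eta^2/t$ for $y\ge0$, the potential part and $P$
together are at least $(1-t)(1-q)\kappa|\nabla\phi|^2$. If $q\le t$ this is
enough. If $q>t$, add the kinetic part.

It follows that $|Y|\le C\sqrt e$. On $\{q\le t\}$ we have $e\ge1/C$, so
$|Y|\le Ce$. On $\{q>t\}$ we have
$Y=(1-\rho_1^{-1})j_1-(1-\rho_2^{-1})j_2$, so
$|Y|\le C\sum_\alpha|1-\rho_\alpha||Du_\alpha|\le Ce$.

For $[s,s;\phi]$ the cross terms in the kinetic energy cancel. This leaves
$e=f(s)+\kappa|s|^2|\nabla\phi|^2+P$, and
$P\le\kappa(1-|s|^2)|\nabla\phi|^2$.\done

Consider the penalized energy $G=E+\int P$ on admissible triples. The field
$\nu a$ is divergence free and tangent to the wall, so $\int a\cdot\nabla\phi=0$.
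Hence
\begin{equation}
G=\int\Big[e-2\kappa\,a\cdot Y
+\frac\nu4\sum_\alpha k_\alpha(p_\alpha-1)(1-\rho_\alpha)^2\Big].
\label{G}
\end{equation}
By Lemma~\ref{point} this integrand lies between $(1-Cc)e$ and $(1+Cc)e$. The
counterflow is thus a pointwise small perturbation, whatever the number of
vortices.

A minimizing sequence is bounded in $H^1$ once $\phi$ is shifted by multiples of
$2\pi$. Admissibility survives almost everywhere convergence, and $G$ is weakly
lower semicontinuous because its integrand is convex in the gradients. So $G$
attains a minimum $G_0\ge0$.

Let $M^2=1+2\beta^2/\nu_{\min}\le4$, and define the truncation
$\tilde u_\alpha=u_\alpha\min(1,M/|u_\alpha|)$. It does not increase
$|D_\alpha u_\alpha|$ or $|\rho_1-\rho_2|$. The other terms in Eq.~(\ref{E1}) are
increasing and uniformly convex in $\rho_\alpha\ge M^2$. With
$\|u\|^2=\sum_\alpha k_\alpha\int|u_\alpha|^2$, every $H^1$ pair therefore obeys
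\begin{equation}
E(\tilde u)+C^{-1}\|u-\tilde u\|^2\le E(u).
\label{trunc}
\end{equation}
Truncation affects neither Eq.~(\ref{adm}) nor $P$, so minimizers of $G$ have
$|u_\alpha|\le M$.

Call an admissible triple a \emph{near-minimizer} if $|u_\alpha|\le M$ and
$G\le G_0+c$. Suppose that an admissible competitor, with density $e'$, agrees
with a near-minimizer outside a set $\mathcal O$. Then Eq.~(\ref{G}) gives
\begin{equation}
\int_{\mathcal O}e\le(1+Cc)\int_{\mathcal O}e'+2c .
\label{comp}
\end{equation}
Competitors will be built with the following lemma.

\begin{lemma}\label{merge}
For every admissible $[z_1,z_2;\phi]$ there is a function $s$ with $|s|\le1$ and
$f(s)\le Ce$ that has the following property. Interpolate linearly, with a cutoff
of gradient at most one and at fixed $\phi$, from $(z_1,z_2)$ to $(s,s)$, or from
$(s,s)$ to $(z_\alpha,z_\alpha)$. The result is admissible and has $e'\le Ce$.
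\end{lemma}

\pf Take $s=\chi(q)z_1/|z_1|$, where $\chi$ is $0$ for $q\le t$, is $1$ for
$q\ge\frac12$, and is linear in between. Lemma~\ref{point} gives
$|Dz_\alpha|+|Ds|\le C\sqrt e$. Where $q\ge\frac12$ we have $|s|=1$ and
$|s-z_\alpha|=|1-|z_\alpha||$. Elsewhere $e\ge1/C$. Thus
$1-|s|+|s-z_\alpha|\le C\sqrt e$ everywhere. Together with
$P\le\kappa|\nabla\phi|^2$, this proves the energy bounds.

In the first interpolation, $z_1$, $z_2$ and $s$ have a common phase where $q>t$.
Where $q\le t$ we have $s=0$, so the moduli only decrease. In the second
interpolation the two entries are equal. Both are therefore admissible.\done

\subsection{Energy in small disks}

Fix $x\in\overline\Dk$. Let $\Dk_L$ be the part of $\Dk$ within distance $L$ of
$x$, and let $\En(L)=\int_{\Dk_L}e$.

For $\Dk'=\Dk_{L'}$ with $L'<R$, let $\Phi$ minimize $\int_{\Dk'}|\nabla\Phi|^2$
subject to $\Phi=\phi$ on the arc $\partial\Dk'\cap\Dk$. It solves
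$\nabla\cdot(\nu\nabla\Phi)=0$, with a Neumann condition on the wall, and
\begin{equation}
\int_{\Dk'}\nabla\phi\cdot\nabla\Phi=\int_{\Dk'}|\nabla\Phi|^2
\le\int_{\Dk'}|\nabla\phi|^2,\qquad
|\nabla\Phi(y)|\le\frac{C_0\|\nabla\Phi\|_{L^2(\Dk')}}{L'-|y-x|}.
\label{harm}
\end{equation}
The last bound is the usual interior and boundary gradient estimate. Its constant
$C_0$ depends only on $\nu_0$, because both $\nu$ and the wall vary on the scale
$R$.

\begin{lemma}\label{growth}
For suitable $t$ and small $c$, every near-minimizer satisfies
\begin{equation}
\int_\Dk e\le CR^{3/2},\qquad
\En(L)\le CL^{1/8}\quad\hbox{for }1\le L\le R^{1/20}.
\label{gr}
\end{equation}
\end{lemma}

\pf The Appendix gives a function $u_*$ with $\int_\Dk f(u_*)\le CR^{3/2}$.
Comparison with $(u_*,u_*,0)$ proves the first bound.

Let $L\le R$ be large and $h=L^{15/16}$. Among disjoint annuli of width $h$
between the radii $L/2$ and $L$, there is one,
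$\An=\Dk_{L_1}\setminus\Dk_{L_1-h}$, with
$\int_\An e\le CL^{-1/16}\En(L)$. Put $\Dk'=\Dk_{L_1-1}$. In
$\Dk_{L_1}\setminus\Dk'$ we pass to $[s,s;\phi]$ by Lemma~\ref{merge}. In $\Dk'$
we use $[S,S;\Phi]$, with the function $S$ of the Appendix. It equals $s$ on the
arc and satisfies $|S|\le1$ and
\begin{equation}
\int_{\Dk'}f(S)\le C\ln L\int_\An f(s)+CL^\gamma .
\label{fill}
\end{equation}
Here $\gamma=3/2$ is always allowed, and $\gamma=1/8$ is allowed if
$L\le R^{3/8}$.

By Eqs.~(\ref{pt}) and (\ref{harm}), $\kappa\int_{\Dk'}|\nabla\Phi|^2\le2\En(L)$.
For $c$ small and $L$ above a $t$-dependent constant, Eq.~(\ref{comp}) and
Lemma~\ref{point} now give
\begin{equation}
\int_{\Dk'}e\le\kappa\int_{\Dk'}|\nabla\Phi|^2+t\,\En(L)+CL^\gamma .
\end{equation}
The density $e_*=(1+4t)e-\kappa|\nabla\phi|^2$ is nonnegative by
Eq.~(\ref{pt}). By Eq.~(\ref{harm}),
\begin{equation}
\int_{\Dk'}\big(e_*+\kappa|\nabla(\phi-\Phi)|^2\big)
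=\int_{\Dk'}\big[(1+4t)e-\kappa|\nabla\Phi|^2\big]\le5t\,\En(L)+CL^\gamma .
\end{equation}
Integrate $e\le e_*+2\kappa|\nabla(\phi-\Phi)|^2+2\kappa|\nabla\Phi|^2$ over
$\Dk_{\theta L}$ with $\theta\le\frac14$. The gradient estimate yields
\begin{equation}
\En(\theta L)\le\big(10t+64\pi C_0^2\theta^2\big)\En(L)+CL^\gamma .
\end{equation}
Choose $\theta$, and then $t$, so that the bracket is at most $\theta^{7/4}$.
Iterating downward from a radius $L_{\max}$, we get
\begin{equation}
\En(L)\le C(L/L_{\max})^{7/4}\En(L_{\max})+CL^\gamma,\qquad 1\le L\le L_{\max}.
\end{equation}
With $L_{\max}=R$ and $\gamma=3/2$ this gives $\En(L)\le CL^{3/2}$. With
$L_{\max}=R^{3/8}$ and $\gamma=1/8$ it then gives
$\En(L)\le CL^{7/4}R^{-3/32}+CL^{1/8}$, which implies the claim.\done

\subsection{Local structure of the vortices}

Near-minimizers need not be smooth. We regularize them by one stabilized
semi-implicit step in imaginary time, a device from the numerical analysis of
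gradient flows \cite{shen}. Let $N(x,u)$ be the part of the integrand of
Eq.~(\ref{E1}) without derivatives. For a pair $w$ with $|w_\alpha|\le2$, define
$v=\Theta w$ by
\begin{equation}
\Lambda v_\alpha-\nu^{-1}D_\alpha\cdot(\nu D_\alpha v_\alpha)
=\Lambda w_\alpha-k_\alpha^{-1}\nabla_{u_\alpha}N(x,w)
\label{step}
\end{equation}
with Neumann conditions, where $\Lambda$ is a large constant. Fixed points of
$\Theta$ solve the GP equations.

The maximum principle for $|v_\alpha|$ gives $|v_\alpha|\le2+C/\Lambda\le3$.
Moreover, $v$ minimizes the functional obtained from $E$ by linearizing $N$ at
$w$ and adding $\frac\Lambda2\|v-w\|^2$. The Hessian of $N$ is bounded for
$|u_\alpha|\le3$, so for large $\Lambda$ Taylor's formula gives
\begin{equation}
E(\Theta w)+\|\Theta w-w\|^2\le E(w).
\label{descent}
\end{equation}
By $W^{2,4}$ estimates, $\Theta$ is continuous from $L^2$ to $C^1$ on these
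bounded pairs.

Call a pair $v$ \emph{$\delta$-locked} if the following holds at every
$x\in\overline\Dk$. For $|y|\le1/\delta$, the pair $e^{-iA(x)\cdot y}v(x+y)$ is
within $\delta$ in $C^1$ of some $(U,e^{i\vartheta}U)$. Here $\vartheta$ is a
constant, and $U$ is a constant of modulus one or a unit vortex with
$\nu_\infty=\nu(x)$. The vortex is allowed only if $x$ is farther than $1/\delta$
from the wall.

\begin{lemma}\label{local}
Given $\delta>0$, the following holds for small $c$. If $(u,\phi)$ is a
near-minimizer, $|w_\alpha|\le2$ and $\|w-u\|^2\le c$, then $\Theta w$ is
$\delta$-locked.
\end{lemma}

\pf Otherwise there is a sequence of counterexamples with $c\to0$. Move the
offending point $x$ to the origin and remove $A(x)$ by the gauge factor above.
Along a subsequence the domains tend to the plane or a half-plane, $k_1$ and
$\lambda$ converge, and locally $A\to0$, $a\to0$ and $\nu\to\nu_\infty$. By
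Lemma~\ref{growth} we may assume that the triples, with $\phi$ shifted by
multiples of $2\pi$, converge weakly in $H^1_{\rm loc}$ and almost everywhere.
The limit $(U_1,U_2,\phi_\infty)$ satisfies Eq.~(\ref{adm}).

\emph{Step 1: two competitors.} Fix smooth compactly supported functions
$\zeta_1,\zeta_2$, which need not vanish on the wall. Let $v_\alpha$ be the
truncation of $u_\alpha+\zeta_\alpha$. Fix a large $L$. By Eq.~(\ref{gr}) there
is an annulus $\An$ of width $\sqrt L$, between the radii $L/2$ and $L$, with
$\int_\An e\le CL^{-3/8}$. In its two outermost unit layers we pass to
$[z_\alpha,z_\alpha;\phi]$ by Lemma~\ref{merge}. In the region $\Dk'$ enclosed by
these layers we continue with
\begin{equation}
(v_1,\;v_1e^{-i\Phi},\;\Phi)\quad\hbox{for }\alpha=1,\qquad
(v_2e^{i\Phi},\;v_2,\;\Phi)\quad\hbox{for }\alpha=2 .
\end{equation}
Both competitors are admissible. Each copies the vortices of one species into the
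other, so the term in $\lambda$ vanishes. In $\Dk'$ their densities satisfy
\begin{equation}
e^{(1)}\le f(v_1)-k_2\,j(v_1)\cdot\nabla\Phi+\tfrac12k_2M^2|\nabla\Phi|^2,\qquad
e^{(2)}\le f(v_2)+k_1\,j(v_2)\cdot\nabla\Phi+\tfrac12k_1M^2|\nabla\Phi|^2 .
\end{equation}
Therefore
\begin{equation}
k_1e^{(1)}+k_2e^{(2)}\le\sum_\alpha k_\alpha f(u_\alpha+\zeta_\alpha)
+2\kappa\Big[M^2|\nabla\Phi|^2-\big(j(v_1)-j(v_2)\big)\cdot\nabla\Phi\Big].
\label{avg}
\end{equation}

\emph{Step 2: the bracket is negligible.} Off the supports of the $\zeta_\alpha$
we have $j(v_1)-j(v_2)=\nabla\phi+Y$. Since $M\to1$, the integral of
$M^2|\nabla\Phi|^2-\nabla\phi\cdot\nabla\Phi$ tends to zero by Eq.~(\ref{harm}).
Also $\|\nabla\Phi\|_{L^2}\le CL^{1/16}$, and hence $|\nabla\Phi|\le CL^{-7/16}$
on $\Dk'\setminus\An$. Using $|Y|\le C\sqrt e$ on $\An$ and $|Y|\le Ce$
elsewhere, we find
\begin{equation}
\int_{\Dk'}|Y||\nabla\Phi|\le CL^{-3/16}L^{1/16}+CL^{1/8}L^{-7/16}\le CL^{-1/8}.
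\end{equation}
The change of the currents on the supports contributes at most
$C_\zeta L^{-7/16}$.

Apply Eq.~(\ref{comp}) to both competitors and average with the weights $k_1$ and
$k_2$. By Eq.~(\ref{avg}),
\begin{equation}
\frac\lambda4\int_{\Dk_{L/2}}\nu(\rho_1-\rho_2)^2\le
\sum_\alpha k_\alpha\int\big[f(u_\alpha+\zeta_\alpha)-f(u_\alpha)\big]
+C_\zeta L^{-1/8}+o(1).
\label{swap}
\end{equation}
The integrand on the right has compact support and is affine in
$\nabla u_\alpha$, so it passes to the weak limit. We then let $L\to\infty$.

\emph{Step 3: the limit.} Taking $\zeta_1=\zeta_2=0$ in Eq.~(\ref{swap}) gives
$|U_1|=|U_2|$. Taking one $\zeta_\alpha$ nonzero shows that no compactly supported
perturbation lowers the one-component energy of $U_\alpha$. In the plane, each
$U_\alpha$ is thus a constant or a unit vortex by the theorem quoted in
Sec.~\ref{background}.

In a half-plane the perturbations are free on the boundary, so the even
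reflection of $U_\alpha$ is minimizing in the plane. A unit vortex is not even
about any line, so $U_\alpha$ is constant.

If the $U_\alpha$ are vortices, equal moduli force a common center.
Equation~(\ref{adm}) on a large circle forces equal circulations. In every case
$U_2=e^{i\vartheta}U_1$.

\emph{Step 4: smoothing.} We have $w\to U$ in $L^2_{\rm loc}$. By local $W^{2,4}$
estimates up to the wall, a subsequence of $\Theta w$ converges locally in $C^1$
to a bounded pair $V$. Equation~(\ref{step}) becomes
\begin{equation}
(\Lambda-\nabla^2)V_\alpha=\Lambda U_\alpha+\nu_\infty(1-|U_\alpha|^2)U_\alpha
=(\Lambda-\nabla^2)U_\alpha ,
\end{equation}
with Neumann conditions in the case of a half-plane. Bounded solutions are
unique, so $V=U$. This contradicts the choice of the sequence.\done

\begin{lemma}\label{free}
Let $\delta$ be small, and let $v$ be $\delta$-locked. Then all zeros of $v_1$
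and $v_2$ are simple. Each zero has a partner in the other species within
$C\delta$, with the same circulation, and there are no further zeros within
$1/\delta$. There is also a function $\phi$ for which $(v,\phi)$ is admissible
and $P=0$. In particular $E(v)\ge G_0$.
\end{lemma}

\pf At a zero $x$ of either component, $U$ must be a vortex centered within
$C\delta$ of $x$. Its zero is nondegenerate, so $C^1$ closeness gives the
statements about zeros.

Fix $d>0$ with $F(3d)^2<t/2$ for all $\nu_\infty\le1$. Then $q<t$ within $2d$ of
each zero of $v_1$. Outside the disks of radius $d$ about these zeros we have
$|v_\alpha|\ge1/C$. There $\omega=v_1\bar v_2/|v_1v_2|$ satisfies
$|\nabla\omega|\le C\delta$. So $\omega$ does not wind around any of the disks,
and $\omega=e^{i\phi}$ with $\phi$ single valued. Between the radii $2d$ and $d$,
interpolate $\phi$ to its local mean, and keep it constant inside. The triple is
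admissible, and $|\nabla\phi|\le C\delta<\eta$.\done

\section{Results}
\label{results}

\subsection{Existence and stability of the synchronized state}

\begin{theorem}\label{main}
Fix the profile $\nu_0$, a compact set of values of $(k_1,\lambda)$ in
$(0,1)\times(0,\infty)$, and $\epsilon>0$. There are constants $c,C>0$ such that,
under the hypotheses (\ref{H}), the GP equations have a stationary solution $u$
with the following properties.

(i) Pairing. All zeros of $u_1$ and $u_2$ are simple. Each has a partner of the
same circulation in the other species within distance $\epsilon$, and there are no
further zeros within $1/\epsilon$.

(ii) Synchronization. For $\alpha=1,2$,
\begin{equation}
R^{-2}\int_\Dk\big[|Du_\alpha|^2+(1-\rho_\alpha)^2\big]\le CR^{-1/2}.
\label{flow}
\end{equation}

(iii) Energy barrier. Let $w(\tau)$ be an $L^2$-continuous path of $H^1$ pairs
with $w(0)=u$ and $E(w(\tau))\le E(u)+c$. Then for all $\tau$ we have
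$E(w(\tau))\ge E(u)$, and $\|w(\tau)-v(\tau)\|\le\epsilon$ for some pair $v(\tau)$
that has properties (i) and (ii).

(iv) Metastability. $E(u)-\inf E\ge C^{-1}\beta^2R^2-CR^{3/2}$.
\end{theorem}

\pf Choose $\delta$ so small that Lemma~\ref{free} applies with $2\delta$ and
yields (i). Then choose $c$ by Lemma~\ref{local}. Let $(u,\phi)$ minimize $G$. The
pair $\Theta u$ is $\delta$-locked, so Lemma~\ref{free} and Eq.~(\ref{descent})
give
\begin{equation}
G_0\le E(\Theta u)\le E(u)-\|\Theta u-u\|^2=G_0-\int P-\|\Theta u-u\|^2 .
\end{equation}
Hence $P=0$, $E(u)=G_0$ and $u=\Theta u$. Thus $u$ is a $\delta$-locked solution
of the unconstrained GP equations. This proves (i), and (ii) follows from
Eq.~(\ref{gr}).

For (iii), let $v(\tau)=\Theta\tilde w(\tau)$. This path is continuous in $C^1$
and starts at $u$. At any $\tau$ for which $v$ is $2\delta$-locked,
Lemma~\ref{free} and Eqs.~(\ref{trunc}) and (\ref{descent}) give
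\begin{equation}
G_0\le E(v)\le E(w)-\|v-\tilde w\|^2-C^{-1}\|w-\tilde w\|^2 .
\label{chain}
\end{equation}
Since $E(w)\le G_0+c$, the truncation $\tilde v$, with the phase from
Lemma~\ref{free}, is a near-minimizer. Also
$\|\tilde v-\tilde w\|^2\le\|v-\tilde w\|^2\le c$. By Lemma~\ref{local},
$v=\Theta\tilde w$ is then $\delta$-locked. The set of $\tau$ at which $v$ is
$\delta$-locked is therefore open and closed, and Eq.~(\ref{chain}) holds along
the whole path. It gives $E(w)\ge G_0$ and $\|w-v\|\le C\sqrt c\le\epsilon$.
Property (ii) for $v$ follows from $E(v)\le G_0+c$ and Eq.~(\ref{G}).

For (iv), use for each species the function $u_*$ of the Appendix, built with
$D_\alpha$ in place of $D$. The curl of $A+a_\alpha$ lies between $0$ and
$B/k_\alpha$, so the same bounds hold. Both moduli equal one outside an area
$CR^{3/2}$, and $\sum_\alpha k_\alpha|a_\alpha|^2/2=\kappa|a|^2$.
Equation~(\ref{E1}) gives $\inf E\le-\kappa\int|a|^2+CR^{3/2}$, whereas
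$E(u)=G_0\ge0$.\done

The laboratory velocity of species $\alpha$ is
$(\hbar/m_\alpha\xi)(A+j_\alpha/\rho_\alpha)$, and the first term is rigid
rotation at the rate $\Omega_\alpha$. Let $R\to\infty$ at fixed masses and fixed
$\beta\in(0,c]$. Then $BR$ is constant, and Eq.~(\ref{flow}) shows that the
currents converge to rigid rotation with $\Omega_1<\Omega<\Omega_2$ and
$m_1\Omega_1=m_2\Omega_2$.

In this limit the number of pairs grows at least in proportion to $R$. Indeed,
$|u_1|\ge\frac12$ outside disks of fixed radius about its zeros. If there were
$o(R)$ zeros, most circles about the axis with radii between $R/2$ and $R$ would
avoid these disks. By Eq.~(\ref{flow}), one of them would have
$\oint|Du_1|\le CR^{3/4}$. The phase of $u_1$ would change around it by at least
$\pi BR^2/4-CR^{3/4}$. This is of order $R$, a contradiction.

Applied to straight segments, (iii) shows that $u$ is a local minimum of $E$ in
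$H^1$, and so also at fixed particle numbers. Real-time evolution conserves $E$,
and imaginary-time evolution lowers it. A state that starts close to $u$ in $H^1$
therefore stays paired and synchronized for all times, in the sense of (iii). The
barrier is at least $c\hbar^2K$, however large the cloud. By (iv), $u$ nevertheless
lies above the ground state by an extensive energy.

\subsection{Restrictions on the locking radius}

We now return to Eq.~(\ref{GP}) and drop both Eq.~(\ref{trap}) and the hypotheses
(\ref{H}). Consider stationary solutions in clouds of size $\ell\to\infty$. The
masses, couplings, chemical potentials and $\Omega\ell>0$ are fixed, and the
$V_\alpha$ converge in $C^1$ as functions of $X={\bf r}/\ell$. In this limit
$r_c/\ell$ is fixed and the Feynman spacing greatly exceeds the core size, as the
force balance assumes.

We say that the solutions have the \emph{limit flow}
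$(\bar n_\alpha,{\bf w}_\alpha)$ in a region if
\begin{equation}
|\psi_\alpha|^2\to\bar n_\alpha,\qquad
({\bf\Pi}_\alpha-m_\alpha{\bf w}_\alpha)\psi_\alpha\to0
\qquad\hbox{in }L^2(d^2X),
\label{limit}
\end{equation}
where $\bar n_\alpha>0$ and ${\bf w}_\alpha$ are bounded. Thus ${\bf w}_\alpha$ is
the velocity relative to the drive. The flow is \emph{synchronized} where the
laboratory momenta agree, that is, where
\begin{equation}
m_2{\bf w}_2-m_1{\bf w}_1=(m_1-m_2)\,{\bf\Omega}\times{\bf r}.
\label{wsync}
\end{equation}
By Eq.~(\ref{flow}), the solutions of Theorem~\ref{main} have a synchronized limit
flow with $\bar n_\alpha=n_\alpha\nu$.

\begin{theorem}\label{upper}
(a) Suppose that the second variation of the energy at fixed particle numbers is
nonnegative at each solution. Wherever the limit flow is continuous and
synchronized,
\begin{equation}
\big[(m_1-m_2)\Omega r\big]^2\le
\Big(\sum_{\alpha,\alpha'}g_{\alpha\alpha'}y_\alpha y_{\alpha'}\Big)
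\sum_\alpha\frac{m_\alpha\bar n_\alpha}{y_\alpha^2}
\qquad\hbox{for all }y_1,y_2>0 .
\label{ceil0}
\end{equation}
In particular, with $y_\alpha=g_{\alpha\alpha}^{-1/2}$,
\begin{equation}
r\le\frac{1}{(m_1-m_2)\Omega}
\sqrt{2\Big(1-\frac{|g_{12}|}{\sqrt{g_{11}g_{22}}}\Big)
\big(m_1g_{11}\bar n_1+m_2g_{22}\bar n_2\big)} .
\label{ceil}
\end{equation}

(b) Suppose that stationary solutions, stable or not, have an azimuthal limit flow
in a neighborhood of a circle $|X|=X_0>0$, continuous up to the circle from each
side. Then the flow cannot be synchronized on the inner side and have
${\bf w}_1={\bf w}_2=0$ on the outer side.
\end{theorem}

\pf (a) Perturb $\psi_\alpha$ to
$\psi_\alpha(1+\varepsilon\sigma_\alpha)
\exp(i\varepsilon m_\alpha\ell\vartheta_\alpha/\hbar)$, where $\sigma_\alpha$ and
$\vartheta_\alpha$ are smooth real functions of $X$ with compact support. In the
coefficient of $\varepsilon^2$, use the GP equation multiplied by
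$\sigma_\alpha^2\bar\psi_\alpha$. The coefficient becomes $\ell^2$ times
\begin{equation}
\int d^2X\Big\{\sum_\alpha\Big[
\frac{\hbar^2|\psi_\alpha|^2|\nabla\sigma_\alpha|^2}{2m_\alpha\ell^2}
+\frac{m_\alpha}2|\psi_\alpha|^2|\nabla\vartheta_\alpha|^2
+2\sigma_\alpha{\rm Re}(\bar\psi_\alpha{\bf\Pi}_\alpha\psi_\alpha)
\cdot\nabla\vartheta_\alpha\Big]
+2\sum_{\alpha,\alpha'}g_{\alpha\alpha'}|\psi_\alpha\psi_{\alpha'}|^2
\sigma_\alpha\sigma_{\alpha'}\Big\},
\end{equation}
with $\nabla=\nabla_X$. As $\ell\to\infty$ the first term disappears. By
Eq.~(\ref{limit}), the others converge with $|\psi_\alpha|^2\to\bar n_\alpha$ and
${\rm Re}(\bar\psi_\alpha{\bf\Pi}_\alpha\psi_\alpha)\to
m_\alpha\bar n_\alpha{\bf w}_\alpha$.

At the point considered, let $\hat{\bf e}$ be the azimuthal unit vector, and
define the constants $w_\alpha={\bf w}_\alpha\cdot\hat{\bf e}$ and
$s_\alpha=y_\alpha/\bar n_\alpha$. With a bump function $\chi\ge0$ around that
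point, take
\begin{equation}
\sigma_\alpha=s_\alpha\chi\cos(b\,\hat{\bf e}\cdot X),\qquad
\vartheta_\alpha=-2b^{-1}w_\alpha s_\alpha\chi\sin(b\,\hat{\bf e}\cdot X).
\end{equation}
The constraint $\int|\psi_\alpha|^2\sigma_\alpha\,d^2X=0$ is met by adding to
$\sigma_\alpha$ a multiple of $\chi$, which vanishes when $\ell\to\infty$ and then
$b\to\infty$. Taking these limits and shrinking the bump, we obtain
\begin{equation}
\sum_\alpha\frac{m_\alpha w_\alpha^2y_\alpha^2}{\bar n_\alpha}
\le\sum_{\alpha,\alpha'}g_{\alpha\alpha'}y_\alpha y_{\alpha'} .
\label{landau}
\end{equation}
The Cauchy-Schwarz inequality applied to Eq.~(\ref{wsync}) now gives
Eq.~(\ref{ceil0}).

(b) For a stationary solution, the divergence of the stress tensor
\begin{equation}
T_{ij}=\sum_\alpha m_\alpha^{-1}{\rm Re}\big(\overline{\Pi_{\alpha i}\psi_\alpha}\,
\Pi_{\alpha j}\psi_\alpha\big)-\delta_{ij}\mathcal L
\end{equation}
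equals the Coriolis force minus
$\sum_\alpha|\psi_\alpha|^2\nabla_{\bf r}V^{\rm eff}_\alpha$. Both forces carry a
factor $1/\ell$. By Eq.~(\ref{limit}), $T$ and $\nabla_X\cdot T$ therefore converge
in $L^1(d^2X)$. Testing with radial vector fields concentrated near $|X|=X_0$ shows
that the angular average of the limiting $T_{rr}$ has no jump there.

The flow is azimuthal, so the limit of $T_{rr}$ is
$-\bar{\mathcal L}({\bf w},\bar n)$, where
\begin{equation}
\bar{\mathcal L}({\bf w},\bar n)=\sum_\alpha\big(\tfrac12m_\alpha|{\bf w}_\alpha|^2
+V_\alpha^{\rm eff}\big)\bar n_\alpha
+\frac12\sum_{\alpha,\alpha'}g_{\alpha\alpha'}\bar n_\alpha\bar n_{\alpha'} .
\end{equation}
On the outer side, multiply the GP equation by $\chi(X)\bar\psi_\alpha$, integrate
and pass to the limit. This gives
$V_\alpha^{\rm eff}+\sum_{\alpha'}g_{\alpha\alpha'}\bar n^{\rm out}_{\alpha'}=0$,
so $\bar n^{\rm out}$ minimizes the convex function $\bar{\mathcal L}(0,\cdot)$.
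On the inner side, Eq.~(\ref{wsync}) makes at least one ${\bf w}_\alpha$ nonzero.
At every point of the circle, then,
\begin{equation}
\bar{\mathcal L}({\bf w}^{\rm in},\bar n^{\rm in})>
\bar{\mathcal L}(0,\bar n^{\rm in})\ge\bar{\mathcal L}(0,\bar n^{\rm out}).
\end{equation}
So $T_{rr}$ has a jump of one sign, a contradiction.\done

For uniform vortex-free mixtures, Eq.~(\ref{landau}) is the known two-component
Landau criterion \cite{kf}. The argument above shows that dilute vortices, however
arranged, cannot evade it. Reference~\cite{b08} also checked a critical velocity,
but one that does not depend on $g_{12}$. At fixed densities the ceiling
(\ref{ceil}) vanishes as $|g_{12}|\to\sqrt{g_{11}g_{22}}$, while Eq.~(\ref{rc})
increases with $|g_{12}|$. The force-balance formula must therefore fail at strong
attraction.

For $\bar n_\alpha=n_\alpha\nu$, the choice $y_\alpha=n_\alpha$ in
Eq.~(\ref{ceil0}) gives $r\le r_*\sqrt{\nu/2k_1k_2}$. Let $r_{\max}$ be the
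supremum of the radii of stable, fully synchronized clouds with these densities, in
the limit of large clouds. In the setting of Theorem~\ref{main} we conclude that
\begin{equation}
c\,\frac{\hbar}{(m_1-m_2)\Omega\xi}\;\le\;r_{\max}\;\le\;
\frac1{\sqrt{2k_1k_2}}\,\frac{\hbar}{(m_1-m_2)\Omega\xi}.
\label{two}
\end{equation}
The range of radii in Theorem~\ref{main} is thus optimal up to a constant factor.

Part (b) excludes, in this limit, the short healing region of \cite{b08}. The
counterflow lowers the pressure inside the disk, and no thin layer can support the
difference. Any passage to rotation with the drive must occupy a finite fraction of
the cloud. This is an asymptotic statement, and it does not conflict with the finite
simulations of \cite{b09}.

\section{Experimental Considerations and Concluding Remarks}
\label{concl}

The matching condition (\ref{match}) fixes a ratio of atom numbers and places no
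restriction on the masses. If the species share their axial profile, it reads
\begin{equation}
\frac{n_1}{n_2}=\frac{2a_{22}+|a_{12}|(1+m_1/m_2)}{2a_{11}+|a_{12}|(1+m_2/m_1)}
\end{equation}
in terms of the scattering lengths $a_{\alpha\alpha'}$. This is of order one for
mixtures such as $^{87}$Rb-$^{41}$K, where $a_{12}$ is tunable \cite{thalhammer}.
Since the synchronized state is metastable, one should expect to reach it from
vortices that are already paired, as in the protocol of \cite{b09}, and not by
equilibration. Equation~(\ref{ceil}) shows that tuning the attraction close to
collapse is counterproductive.

We have proved that completely synchronized, nonlinearly stable states exist at every
mass ratio, and that their maximal radius is of order $r_*$. The existence proof has
three limits. Its constant $c$ comes from a compactness argument, so the sharp
prefactor in Eq.~(\ref{two}) remains open. It requires nearly equal healing lengths,
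the traps (\ref{trap}) and a density that stays positive up to the wall, so it does
not cover the particular clouds simulated in \cite{b09}. Finally, it does not identify
the lattice that the pairs form.

\appendix*
\section{Trial functions for a single component}

\emph{The function $u_*$.} Tile the plane by squares $Q$ of side $\sqrt R$ with
centers $x_Q$, and put
\begin{equation}
u_*(y)=e^{iA(x_Q)\cdot y}\min\big(1,{\rm dist}(y,\partial Q)\big),\qquad y\in Q .
\end{equation}
On $Q$ we have $|A-A(x_Q)|\le B\sqrt R\le R^{-1/4}$. So $f(u_*)\le C$ within unit
distance of the edges, and $f(u_*)\le R^{-1/2}$ elsewhere. For $1\le L\le R$,
\begin{equation}
\int_{\Dk_L}f(u_*)\le C\big(L+L^2R^{-1/2}\big)\le CL^{3/2}.
\end{equation}
Interpolating linearly from $s$ to $u_*$ across the outermost unit layer of $\Dk'$
gives Eq.~(\ref{fill}) with $\gamma=3/2$.

\emph{The case $L\le R^{3/8}$.} After $A(x)$ is gauged away,
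$\int_{\Dk_L}|A|^2\le CB^2L^4\le C$. For functions bounded by one we may thus exchange
$D$ and $\nabla$, at the cost of a factor two and an additive constant. Let $v$ equal
$s$ outside the radius $L_1-2$, equal $1$ inside the radius $L_1-h$, and interpolate
linearly in between. Then $|v|\le1$ and
\begin{equation}
\int_{\Dk'}|\nabla v|^2\le C\int_\An f(s)+CL/h .
\end{equation}

We push $v$ toward the unit circle from a well-chosen center, following the averaging
idea of \cite{hkl}. For $|z_0|\le\frac12$, define maps of the closed unit disk by
\begin{equation}
\mathcal M(z)=\frac{z-z_0}{1-\bar z_0z},\qquad
\mathcal N(z)=\frac z{\max(|z|,1/L)},\qquad
H=\mathcal M^{-1}\circ\mathcal N\circ\mathcal M .
\end{equation}
The map $\mathcal M$ is uniformly bi-Lipschitz and preserves the unit circle. Hence
$|H(z)|=1$ unless $|z-z_0|\le C/L$, and
\begin{equation}
|\nabla H(z)|\le\frac C{\max(|z-z_0|,1/L)},\qquad |H(z)-z|\le C(1-|z|).
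\label{Hb}
\end{equation}
For each $z$, the average over $z_0$ of the square of the first bound is at most
$C\ln L$. The average of $(1-|H(z)|^2)^2$ is at most $C/L^2$. For some $z_0$,
therefore,
\begin{equation}
\int_{\Dk'}f(H\circ v)\le C\ln L\int_{\Dk'}|\nabla v|^2+C .
\end{equation}

Take $S=H\circ v$ inside the radius $L_1-2$. In the remaining unit layer, where $v=s$,
interpolate linearly from $H\circ s$ to $s$. By the second bound in Eq.~(\ref{Hb}),
$f(S)\le C[f(s)+f(H\circ s)]$ there. Since $(L/h)\ln L=L^{1/16}\ln L\le CL^{1/8}$,
this proves Eq.~(\ref{fill}) with $\gamma=1/8$.

\end{document}
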